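\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}^\infty}
\newcommand{\AR}{\mathcal{AR}}

\begin{document}
\title{An infinite homogeneous dual Ramsey theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove an infinite dimensional Ramsey theorem for partitions of the natural numbers whose finite approximations have classes of equal size. It contains both the Carlson--Simpson theorem and the recently proved homogeneous dual Ramsey theorem. The main step is a pigeonhole principle for words in which all letters occur equally often.
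\end{abstract}

\section{Introduction}

The finite dual Ramsey theorem of R. L. Graham and B. L. Rothschild \cite{GR} reads as follows.

\begin{thm}[Graham--Rothschild]\label{GR}
For all positive integers $k\le m$ and $r$ there is $N$ such that, whenever the partitions of an $N$-element set into $k$ classes are $r$-colored, some partition into $m$ classes has all its $k$-class coarsenings of one color.
\end{thm}

Its infinite form is due to T. J. Carlson and S. G. Simpson \cite{CS}. Let $\EE$ be the set of partitions of $\omega$ into infinitely many classes, and write $Y\le X$ when $Y$ is coarser than $X$.

\begin{thm}[Carlson--Simpson]\label{CS}
For every finite Souslin measurable coloring of $\EE$ there is $X\in\EE$ such that $\{Y\in\EE:Y\le X\}$ is monochromatic.
\end{thm}

This result implies the infinite disjoint union theorem, which S. Todorcevic and K. Tyros \cite{TT} extended to level products of trees. None of these theorems says anything about the sizes of the classes. Call a partition of a finite set an \emph{equipartition} if all its classes have the same size. Motivated by the dynamics of measure algebras, A. S. Kechris, M. Soki\'c and S. Todorcevic \cite{KST} asked whether Theorem \ref{GR} holds for equipartitions. This was answered very recently by J. Hubi\v cka, M. Kone\v cn\'y, M. Soki\'c and S. Todorcevic \cite{HKST}. They report an independent proof by R. Bourneuf, A. Kiladjian and S. Thomass\'e \cite{BKT}.

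\begin{thm}[Homogeneous dual Ramsey theorem]\label{finite}
For all positive integers $k,m,r$ with $k\mid m$ there is $N$ such that, whenever the equipartitions of an $N$-element set into $k$ classes are $r$-colored, some equipartition into $m$ classes has all its coarsenings to $k$ equal classes of one color.
\end{thm}

We prove a theorem that stands to Theorem \ref{finite} as Theorem \ref{CS} stands to Theorem \ref{GR}. List the classes of $X\in\EE$ as $X_0,X_1,\dots$ in the order of their minima and put $\mu_n(X)=\min X_n$. The $n$-th approximation $r_n(X)$ is the restriction of $X$ to the integers below $\mu_n(X)$. It has exactly $n$ classes. The basic case is that of the partitions all of whose approximations are equipartitions: a new class may be opened only at a moment when all earlier classes have the same size. We treat it as one member of a family.

\begin{defn}\label{def}
Let $s\in\omega$. By $\HH_s$ we denote the set of all $X\in\EE$ satisfying the following for every $n\ge1$.
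\begin{enumerate}
\item[(H1)] If $s\mid n$, then $r_n(X)$ is an equipartition.
\item[(H2)] If $s\nmid n$, then $s\nmid\mu_n(X)$.
\end{enumerate}
\end{defn}

Thus $\HH_1$ is the space just described. Since $0$ divides no positive integer, $\HH_0=\EE$. Condition (H2) keeps the two kinds of stages apart under coarsening, and it cannot be omitted (see Section \ref{sec_remarks}). Restrictions on the minima of the classes were studied earlier by J. K. Kawach and S. Todorcevic \cite{KaT}. Our main result is the following; the terminology is recalled in Section \ref{sec_background}.

\begin{thm}\label{main}
For every $s\in\omega$ the triple $(\HH_s,\le,r)$ is a topological Ramsey space. In particular, for every finite Souslin measurable coloring of $\HH_s$ and every $X\in\HH_s$ there is $X'\in\HH_s$ with $X'\le X$ such that $\{Y\in\HH_s:Y\le X'\}$ is monochromatic.
\end{thm}

The case $s=0$ is the Carlson--Simpson theorem. The case $s=k$ gives Theorem \ref{finite} in a stronger form, with one infinite partition and one color serving all $m$ at once (Corollary \ref{cor_infinite}). We do not obtain an independent proof of Theorem \ref{finite}, since we use the Hales--Jewett theorem with prescribed variable density from \cite{HKST}.

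Theorem \ref{main} is deduced, by the abstract Ramsey theory of \cite{To} and as in \cite{TT}, from a Hales--Jewett type pigeonhole principle (Theorem \ref{pigeonhole}). We prove the latter with minimal idempotent ultrafilters, in the tradition of \cite{C,FK,BBH}. That method builds a word from pieces whose types do not depend on the pieces chosen before. Here, however, the piece that restores equality of the classes depends on everything that precedes it, and the next class has to be opened exactly where that piece ends. We deal with this in two steps. First, we take the restoring piece to be the inverse of the preceding word in a group of ultrafilters, and we show that this choice can be made compatible with all equitable coarsenings (Lemma \ref{synchronized}). Second, we show that after the new class is opened all these inverses can be continued to one and the same ultrafilter (Lemma \ref{common}).

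Sections \ref{sec_notation} and \ref{sec_background} contain notation and known results. In Section \ref{sec_symmetric} we prove an identity in groups on which both steps rest. The two steps are carried out in Sections \ref{sec_idempotents} and \ref{sec_opening}. The pigeonhole principle is proved in Section \ref{sec_pigeonhole}, the main theorem in Section \ref{sec_main}, and its consequences in Section \ref{sec_consequences}.

\section{Basic notation for partitions and words}\label{sec_notation}

We identify $n\in\omega$ with $\{0,\dots,n-1\}$. A surjection between finite sets is \emph{uniform} if all its fibers have the same size.

\subsection{Partitions}
A partition of $N\le\omega$ into $n\le\omega$ classes is identified with the surjection $N\to n$ that numbers the classes in the order of their minima. Such surjections are called \emph{rigid}. Equipartitions are the uniform rigid surjections, and $r_n(X)=X\rest\mu_n(X)$. For $X,Y\in\EE$ we have $Y\le X$ if and only if $Y=\theta\circ X$ for some, necessarily unique, $\theta\in\EE$. With $M=\mu_n(\theta)$ we then have
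\begin{equation}\label{eq_comp}
\mu_n(\theta\circ X)=\mu_M(X)\quad\text{and}\quad r_n(\theta\circ X)=r_n(\theta)\circ r_M(X).
\end{equation}
If $r_n(X)$ is uniform then $n\mid\mu_n(X)$. Hence for $X\in\HH_s$ and $n\ge1$,
\begin{equation}\label{eq_type}
s\mid n\quad\text{if and only if}\quad s\mid\mu_n(X).
\end{equation}
The identity map $\iota$ of $\omega$ belongs to every $\HH_s$.

\begin{fact}\label{composition}
Let $X\in\HH_s$ and $\theta\in\EE$. Then $\theta\circ X\in\HH_s$ if and only if $\theta\in\HH_s$.
\end{fact}
\begin{proof}
Let $n\ge1$ and $M=\mu_n(\theta)$. By \eqref{eq_comp} and \eqref{eq_type}, $s\mid M$ if and only if $s\mid\mu_n(\theta\circ X)$. This settles (H2). Suppose that $s\mid n$ and that one of $r_n(\theta)$, $r_n(\theta\circ X)$ is uniform. Then $s\mid M$, so $r_M(X)$ is uniform, and by \eqref{eq_comp} the other map is uniform as well.
\end{proof}

\begin{fact}\label{extension}
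Let $a:N\to n$ be a finite rigid surjection and put $\mu_n(a)=N$. If $a$ satisfies (H1) and (H2) for the indices $1,\dots,n$, then $a=r_n(X)$ for some $X\in\HH_s$.
\end{fact}
\begin{proof}
Append the letter $n$. Then append letters at most $n$ so as to make the map uniform if $s\mid n+1$, and so as to make its length not divisible by $s$ otherwise. Repeat.
\end{proof}

\subsection{Words}
Let $A$ be a finite nonempty alphabet. By $\W(A)$ we denote the semigroup of nonempty finite words over $A$, and by $|w|$ the length of $w$. A map $f:A\to A'$ acts on words letter by letter. The \emph{content} $\cont(w)\in\mathbb{Z}^A$ records how many times each letter occurs in $w$. The \emph{discrepancy} $d(w)$ is the image of $\cont(w)$ in $\mathbb{Z}^A/\mathbb{Z}(1,\dots,1)$. Every element of this group is the discrepancy of a word. The words of discrepancy $0$ are called \emph{balanced}. They form a subsemigroup $\B(A)$.

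Let $x\notin A$. By $\V(A)$ we denote the set of words over $A\cup\{x\}$ that contain $x$ but do not begin with it. For $z\in\V(A)$, let $\pre(z)\in\W(A)$ be the part of $z$ before the first $x$, and for $a\in A$ let $z(a)$ be the result of substituting $a$ for $x$. If $K\subseteq A$, a \emph{retraction} $A\to K$ is a map which is the identity on $K$.

\section{Background material}\label{sec_background}

\subsection{The Hales--Jewett Theorem}
A combinatorial line in $A^n$ is obtained by choosing a nonempty set $J$ of \emph{moving} coordinates, fixing the other coordinates, and letting those in $J$ take a common value that ranges over $A$.

\begin{thm}[\cite{HJ}]\label{HJ}
For every finite alphabet $A$ and every $r$ there is $n$ such that every $r$-coloring of $A^n$ admits a monochromatic combinatorial line.
\end{thm}

Let a finite group $H$ act on $A$, and let $\lambda_h$ ($h\in H$) be new symbols. For a word $w$ over $A\cup\{\lambda_h:h\in H\}$ and $a\in A$, let $w[a]$ result from replacing each $\lambda_h$ by $ha$.

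\begin{thm}[{\cite[Theorem 1]{HKST}}]\label{dense}
Let $H$ act on $A$, let $0<\alpha<1$ be rational, and let $r\ge1$ and $L\ge0$ be integers. There is $N>L$ such that for every $r$-coloring of $A^N$ and every $z\in A^L$ there is a word $w$ of length $N$ over $A\cup\{\lambda_h:h\in H\}$ with the following properties.
\begin{enumerate}
\item[(i)] $w$ begins with $z$.
\item[(ii)] Each $\lambda_h$ occurs in $w$ exactly $\alpha N/|H|$ times, and each $a\in A$ exactly $(1-\alpha)N/|A|$ times.
\item[(iii)] $w[a]$ and $w[b]$ have the same color whenever $a,b$ lie in the same orbit.
\end{enumerate}
\end{thm}

\subsection{Ultrafilters}
For a set $S$ let $\beta S$ be the compact space of ultrafilters on $S$. We identify points with principal ultrafilters, and we regard $\beta S'$ as a closed subset of $\beta S$ when $S'\subseteq S$. Maps between sets, and finite colorings, are extended continuously to ultrafilters without change of name. A property holds for \emph{$p$-almost every} point if it holds on a member of $p$.

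If $S$ is a semigroup, so is $\beta S$ under
\[pq=\lim_{u\to p}\lim_{v\to q}uv,\]
and homomorphisms extend to homomorphisms. Idempotents are ordered by setting $e\le q$ if $e=eq=qe$. We use the following standard facts (see \cite[Chapters 1 and 2]{HS}).
\begin{enumerate}
\item[(S1)] Every nonempty closed subsemigroup of $\beta S$ contains an idempotent.
\item[(S2)] Minimal left ideals are closed, and their union is a two-sided ideal. An idempotent is minimal if and only if it lies in this union. Below every idempotent there is a minimal one.
\item[(S3)] If $e$ is a minimal idempotent, then $e(\beta S)e$ is a group.
\item[(S4)] The intersection of a left ideal and a right ideal contains an idempotent.
\end{enumerate}
If $p\in\beta\W(A)$ is idempotent and $j\ge1$, then $j$ divides the length of $p$-almost every word, because length modulo $j$ is a homomorphism to a finite group.

\subsection{Abstract Ramsey Theory}
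Let $\mathcal R$ be a set with a quasi-order $\le$ and approximation maps $r_n$, $n\in\omega$. Let $\AR_n$ be the range of $r_n$ and let $\AR=\bigcup_n\AR_n$. For $a\in\AR_n$ and $X\in\mathcal R$ put
\[[a,X]=\{Y\le X:r_n(Y)=a\}\quad\text{and}\quad[n,X]=[r_n(X),X].\]
These sets generate the \emph{Ellentuck topology}. The triple $(\mathcal R,\le,r)$ is a \emph{topological Ramsey space} if the following holds. For every set $\mathcal X$ with the Baire property in this topology and every nonempty $[a,X]$, there is $Y\in[a,X]$ such that $[a,Y]$ is contained in $\mathcal X$ or disjoint from it; and if $\mathcal X$ is meager, then the second alternative can be achieved.

Write $a\sqsubseteq b$ if $a=r_m(X)$ and $b=r_n(X)$ for some $X$ and $m\le n$. Consider the following axioms.
\begin{enumerate}
\item[\textbf{A.1}] $r_0(X)=\emptyset$ for all $X$; each $X$ is determined by its approximations; and $r_n(X)=r_m(Y)$ implies $n=m$ and $r_i(X)=r_i(Y)$ for all $i<n$.
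\item[\textbf{A.2}] There is a quasi-order $\le_{\rm fin}$ on $\AR$, with finitely many elements below each element, such that $Y\le X$ if and only if each $r_n(Y)$ is $\le_{\rm fin}$ some $r_m(X)$, and such that $a\sqsubseteq b\le_{\rm fin}c$ implies $a\le_{\rm fin}c'$ for some $c'\sqsubseteq c$.
\end{enumerate}
In the remaining axioms $a\in\AR_n$, $X\in\mathcal R$, and the least $N$ with $a\le_{\rm fin}r_N(X)$, called the \emph{depth} of $a$ in $X$, is assumed to exist.
\begin{enumerate}
\item[\textbf{A.3}] (1) $[a,X']\ne\emptyset$ for all $X'\in[N,X]$. (2) If $Y\le X$ and $[a,Y]\ne\emptyset$, then $\emptyset\neq[a,X']\subseteq[a,Y]$ for some $X'\in[N,X]$.
\item[\textbf{A.4}] For every $\mathcal O\subseteq\AR_{n+1}$ there is $X'\in[N,X]$ such that $\{r_{n+1}(Y):Y\in[a,X']\}$ is contained in $\mathcal O$ or disjoint from it.
\end{enumerate}

\begin{thm}[{\cite[Theorem 5.4]{To}}]\label{abstract}
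If $(\mathcal R,\le,r)$ satisfies \textbf{A.1}--\textbf{A.4} and $\mathcal R$ is closed in the product $\AR^\omega$ of discrete spaces, then it is a topological Ramsey space.
\end{thm}

A subset of $\mathcal R$ is \emph{Souslin measurable} if it lies in the smallest algebra that contains the open sets of the product topology and is closed under the Souslin operation. Such sets have the Baire property in the Ellentuck topology, since that topology is finer and the Souslin operation preserves the Baire property.

\section{Symmetric polynomials over groups}\label{sec_symmetric}

A \emph{polynomial} over a group $G$ is a formal product $c_0x_{i_1}c_1\cdots x_{i_l}c_l$ of variables and constants from $G$. Inverses of variables are not allowed. We say that it has \emph{degree $D$} if each of its variables occurs exactly $D$ times.

\begin{lem}\label{symmetric}
Let $G$ be a group, $A$ a finite set, $\varphi:A\to G$ a map and $n\ge1$. There is a polynomial $P(x_1,\dots,x_n)$ over $G$ of some degree $D\ge1$ such that the value $P(\varphi(a_1),\dots,\varphi(a_n))$ is unchanged by permutations of $(a_1,\dots,a_n)\in A^n$.
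\end{lem}

The proof transfers to groups the induction of \cite[Section 3]{HKST}. The way of identifying two letters in Claim 3 is credited there to D. P\'alv\"olgyi, and the extension step in Claim 1 goes back to I. K\v r\'i\v z \cite{Kr}.

\begin{proof}
Let a finite group $H$ act on a finite set $Y$ and let $\psi:Y\to G$. A function is \emph{derived} from $\psi$ if it has the form
\[y\mapsto c_0\,\psi(h_1y)\,c_1\cdots\psi(h_Dy)\,c_D\qquad(D\ge1,\ h_i\in H,\ c_i\in G).\]
Derivation is transitive. Call $H$ \emph{good} if from every such $\psi$, on every finite $H$-set, an $H$-invariant function can be derived. It suffices to show that the symmetric group $S_n$ is good, and to apply this to $Y=A^n$ and $\psi(a_1,\dots,a_n)=\varphi(a_1)\cdots\varphi(a_n)$.

If $\psi$ is constant on an orbit, so is every function derived from it. Orbits can therefore be treated one at a time: $H$ is good as soon as, for every $\psi$ and every orbit, some derived function is constant on that orbit.

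\medskip
\noindent\textbf{Claim 1:} The group of order two is good. If $H_0$ is normal in $H$, and $H_0$ and $H/H_0$ are good, then $H$ is good.
\begin{proof}[Proof of Claim 1]
For $H=\{1,\tau\}$ and $y_0\in Y$, the function $\psi(y)\psi(y_0)^{-1}\psi(\tau y)$ takes the value $\psi(\tau y_0)$ both at $y_0$ and at $\tau y_0$. For the second assertion, derive an $H_0$-invariant function, regard it as a function on the set of $H_0$-orbits, and use the action of $H/H_0$ on that set.
\end{proof}

We show by induction on $n$ that $S_n$ is good. The case $n=1$ is trivial. Let $n\ge2$ and suppose that $S_{n-1}$ is good. Let $C\subseteq G$ be finite and $Y_C=C^{n-1}\times C^{n-1}$. The wreath product $S_{n-1}\wr S_2$ acts on $Y_C$ by permuting the coordinates within each of the two blocks and by exchanging the blocks.

\medskip
\noindent\textbf{Claim 2:} There is a polynomial $\Psi$ in $2n-2$ variables, of positive degree, whose value at a point of $Y_C$ depends only on the unordered pair of contents of the two blocks.
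\begin{proof}[Proof of Claim 2]
The wreath product is good by Claim 1. Derive an invariant function from the product of all $2n-2$ coordinates.
\end{proof}

\noindent\textbf{Claim 3:} For every $u\in G^n$ there is a polynomial in $n$ variables, of positive degree, which is constant on the rearrangements of $u$.
\begin{proof}[Proof of Claim 3]
We use induction on the size of the set $C$ of entries of $u$. If $|C|=1$, take $x_1\cdots x_n$. Otherwise fix distinct $a,b\in C$, and let $u'\in C^{n-2}$ result from deleting one $a$ and one $b$ from $u$. With $\Psi$ as in Claim 2, put
\[P_j(x_1,\dots,x_n)=\Psi\big((x_1,\dots,x_{j-1},x_{j+1},\dots,x_n),\,(x_j,u')\big)\qquad(1\le j\le n).\]
Each $P_j$ has the same degree as $\Psi$. If $z$ is a rearrangement of $u$, the contents of the two blocks in $P_j(z)$ are $\cont(u)-\cont(z_j)$ and $\cont(u')+\cont(z_j)$. Hence $P_j(z)=\eta(z_j)$ for a function $\eta:C\to G$ that depends neither on $j$ nor on $z$. For $z_j=a$ and for $z_j=b$ we get the same two contents in opposite orders, so $\eta(a)=\eta(b)$. Thus $\eta(u)$ has fewer distinct entries than $u$. Let $R$ be a polynomial of positive degree that is constant on the rearrangements of $\eta(u)$. Then $R(P_1,\dots,P_n)$ is as required.
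\end{proof}

Finally, let $S_n$ act on $Y$, let $\psi:Y\to G$ and let $y_0\in Y$. We may assume that $\psi$ is $S_{n-1}$-invariant. Let $\sigma_1,\dots,\sigma_n$ represent the cosets $S_{n-1}\sigma$. Right multiplication permutes these cosets. So, for $y$ in the orbit of $y_0$, the tuple $(\psi(\sigma_jy))_{j=1}^n$ is a rearrangement of $(\psi(\sigma_jy_0))_{j=1}^n$. Substituting this tuple into the polynomial of Claim 3 gives a derived function that is constant on the orbit. Hence $S_n$ is good.
\end{proof}

\section{Idempotents on balanced words}\label{sec_idempotents}

An ultrafilter in $\beta\W(A)$ \emph{has discrepancy $\gamma$} if almost every word has discrepancy $\gamma$. The ultrafilters that have a discrepancy form a subsemigroup $\beta_0\W(A)$, on which $d$ is a homomorphism. It contains all words, and $\beta\B(A)$ is the set of its elements of discrepancy $0$. For a minimal idempotent $e$ of $\beta\B(A)$ we set
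\[G(e)=e\cdot\beta_0\W(A)\cdot e.\]

\begin{fact}\label{group}
$G(e)$ is a group with identity $e$.
\end{fact}
\begin{proof}
Let $g\in G(e)$ and choose a word $t$ with $d(t)=-d(g)$. Then $gte$ lies in the group $e(\beta\B(A))e$. If $h$ is its inverse there, then $g\cdot(eteh)=e$. A monoid in which every element has a right inverse is a group.
\end{proof}

For $v\in\W(A)$ we define
\[Q_e(v)=(eve)^{-1}\in G(e).\]
This ultrafilter has discrepancy $-d(v)$. Hence $vy$ is balanced for $Q_e(v)$-almost every $y$. The following lemma allows us to make this completion of $v$ commute with coarsenings.

\begin{lem}\label{synchronized}
Let $K$ be a finite alphabet. There is a minimal idempotent $e$ of $\beta\B(K)$ with the following property. For every finite $A\supseteq K$ whose size is a multiple of $|K|$, there is a minimal idempotent $e_A$ of $\beta\B(A)$ such that $f(e_A)=e$ for every uniform retraction $f:A\to K$. Consequently, for every such $f$ and every $v\in\W(A)$,
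\begin{equation}\label{eq_equivariant}
f\big(Q_{e_A}(v)\big)=Q_e\big(f(v)\big).
\end{equation}
\end{lem}
\begin{proof}
We may take $K=k$ and $A=M$. For $M=k$ we put $e_A=e$, so below $M$ ranges over the multiples of $k$ larger than $k$. We write $m=M-k$, and we call the letters in $M\setminus k$ \emph{new}. Let $F_M$ be the set of uniform retractions $M\to k$. The tuples $(f(k),\dots,f(M-1))$, $f\in F_M$, are rearrangements of one another. Each of them contains every letter of $k$ exactly $m/k$ times.

For $t\in\omega$ let $Y_M(t)$ be the set of words over $M$ in which, for some $c$, every letter of $k$ occurs $c$ times and every new letter $c+t$ times. Thus $Y_M(0)=\B(M)$, and each $f\in F_M$ maps $Y_M(t)$ into $\B(k)$. Put
\[I_M(t)=\{q\in\beta\B(k):\text{there is }\mathcal Y\in\beta Y_M(t)\text{ with }f(\mathcal Y)=q\text{ for all }f\in F_M\}.\]
This set is closed. Let $I(t)=\bigcap_MI_M(t)$.

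\medskip
\noindent\textbf{Claim 1:} $I(t)\ne\emptyset$ for every $t$.
\begin{proof}[Proof of Claim 1]
Let $M'=jM$ and let $g:M'\to M$ be a uniform map which is the identity on $k$. If $y\in Y_{M'}(t)$ has letter counts $c$ and $c+t$, then $g(y)$ has letter counts $jc+(j-1)t$ and $jc+jt$. So $g(y)\in Y_M(t)$. Moreover, $f\circ g\in F_{M'}$ for $f\in F_M$. Hence $I_{M'}(t)\subseteq I_M(t)$. By compactness it suffices to show, for fixed $M$ and a finite coloring $\chi$ of $\W(k)$, that some $y\in Y_M(t)$ has all its images $f(y)$, $f\in F_M$, of one color.

Let $S_m$ act on the alphabet $k^m$ by permuting coordinates. We view a word of length $N$ over $k^m$ as a word of length $mN$ over $k$, and we give it the $\chi$-color of what remains after deleting its first $kt$ letters. Apply Theorem \ref{dense} with $\alpha=m/M$ and $L=kt$, and with a prefix $z$ whose first $kt$ letters, as a word over $k$, contain each letter $t$ times. In the resulting word $w$, replace each element of $k^m$ by its $m$ letters, and each $\lambda_\sigma$ by the rearrangement of $(k,\dots,M-1)$ under $\sigma$. We get a word $w'$ over $M$ with
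\[f(w')=w\big[(f(k),\dots,f(M-1))\big]\qquad(f\in F_M).\]
Each new letter occurs in $w'$ exactly $\alpha N$ times, and each letter of $k$ exactly $(1-\alpha)Nm/k=\alpha N$ times. Deleting the first $kt$ letters of $w'$ gives the required $y$.
\end{proof}

Fix $q_t\in I(t)$ for every $t$, and a minimal idempotent $e_0$ of $\beta\B(k)$. Put
\[q=\lim_{v\to e_0}v\cdot q_{|v|/k}\in\beta\B(k).\]

\noindent\textbf{Claim 2:} $e_0q\in I(0)$.
\begin{proof}[Proof of Claim 2]
Fix $M$, and let $\mathcal Y_t\in\beta Y_M(t)$ witness that $q_t\in I_M(t)$. Apply Lemma \ref{symmetric} to the group $G(e_0)$, the map $a\mapsto e_0ae_0$ on $k$, and $n=m$. We obtain a polynomial $P$ of degree $D$. Substitute for its variables the ultrafilters $e_0ie_0$, $i\in M\setminus k$, and multiply out in $\beta\W(M)$. All images of the result under $F_M$ are equal to one element $g$ of $G(e_0)$. Multiplying on the right by $g^{-1}$, we get $\mathcal P\in\beta\W(M)$ such that
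\begin{enumerate}
\item[(a)] $f(\mathcal P)=e_0$ for all $f\in F_M$, and
\item[(b)] $\mathcal P$-almost every word contains each new letter exactly $D$ times.
\end{enumerate}

Let $j\ge1$. Then $\mathcal P^j$-almost every word $v$ contains each new letter $jD$ times and has balanced images under $F_M$. It therefore contains each letter of $k$ exactly $(|v|-jDm)/k$ times. For such $v$ and any $y\in Y_M(|v|/k)$, a new letter occurs in $vy$ more often than a letter of $k$ by
\[jD+\frac{|v|}{k}-\frac{|v|-jDm}{k}=\frac{jDM}{k}.\]
Hence
\[\mathcal S_j=\lim_{v\to\mathcal P^j}v\cdot\mathcal Y_{|v|/k}\]
belongs to $\beta Y_M(jDM/k)$. For $f\in F_M$ we have $|f(v)|=|v|$ and $f(\mathcal P^j)=e_0$, so $f(\mathcal S_j)=q$. Note that this does not depend on $j$.

Now $e_0$-almost every word $z$ has length $jDM$ for some $j\ge1$, and then contains each letter of $k$ exactly $jDM/k$ times. Therefore
\[\mathcal Y=\lim_{z\to e_0}z\cdot\mathcal S_{|z|/(DM)}\]
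belongs to $\beta\B(M)$, and $f(\mathcal Y)=\lim_{z\to e_0}zq=e_0q$ for all $f\in F_M$.
\end{proof}

The set $I(0)$ is a closed subsemigroup of $\beta\B(k)$. By Claim 2 and (S2) it meets a minimal left ideal. By (S1) the intersection contains an idempotent $e$, which is minimal.

For each $M$, the set of $\mathcal Y\in\beta\B(M)$ with $f(\mathcal Y)=e$ for all $f\in F_M$ is a nonempty closed subsemigroup. Take an idempotent in it, and a minimal idempotent $e_M$ of $\beta\B(M)$ below that one. For $f\in F_M$ the idempotent $f(e_M)$ of $\beta\B(k)$ is below $e$, hence equal to $e$.

Finally, a uniform map sends words of equal discrepancy to words of equal discrepancy. So $f$ restricts to a group homomorphism $G(e_M)\to G(e)$. It sends $e_Mve_M$ to $ef(v)e$, and \eqref{eq_equivariant} follows.
\end{proof}

\section{Opening a new class}\label{sec_opening}

Throughout this section $A$ is a finite alphabet, $x\notin A$, and $e$ is a minimal idempotent of $\beta\B(A)$. The next lemma says that a variable can be made to appear for the first time right after any prescribed element of $G(e)$, without affecting the final outcome.

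\begin{lem}\label{common}
There are $\xi\in\beta\W(A)$ and ultrafilters $\mathcal Z_h\in\beta\V(A)$, $h\in G(e)$, such that $\pre(\mathcal Z_h)=h$ and $\mathcal Z_h(a)=\xi$ for all $h\in G(e)$ and $a\in A$.
\end{lem}
\begin{proof}
Two ultrafilters that have the same color under every finite coloring are equal. By compactness of $(\beta\V(A))^{G(e)}$, it therefore suffices to prove the following. Given $h_1,\dots,h_l\in G(e)$ and a finite coloring $\chi$ of $\W(A)$, there are $\mathcal Z_1,\dots,\mathcal Z_l\in\beta\V(A)$ with $\pre(\mathcal Z_i)=h_i$ such that all the $\mathcal Z_i(a)$ have the same color.

Write $g_a=eae$ and fix $b\in A$. Define $\varphi:A^l\to G(e)$ by
\[\varphi(a_1,\dots,a_l)=\prod_{i=1}^l h_i\,g_{a_i}\,g_b^{-1}\,h_i^{-1}.\]
Let $n$ be given by Theorem \ref{HJ} for the alphabet $A^l$ and the number of colors of $\chi$. Let $P$ be given by Lemma \ref{symmetric} for $\varphi$ and $n$. After multiplying by the inverse of its first constant, we may assume that $P$ begins with a variable, say $x_{j_0}$.

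Color $(z_1,\dots,z_n)\in(A^l)^n$ by $\chi\big(P(\varphi(z_1),\dots,\varphi(z_n))\big)$ and take a monochromatic line, with moving set $J$ and fixed coordinates $z_j$, $j\notin J$. The coloring is invariant under permutations of the $n$ coordinates, so we may assume that $j_0\in J$.

To define $\mathcal Z_i$, substitute in $P$ the element $\varphi(z_j)$ for $x_j$ when $j\notin J$, and the ultrafilter
\[h_i\cdot x\cdot g_b^{-1}h_i^{-1}\in\beta\V(A)\]
for $x_j$ when $j\in J$. The product begins with $h_i\cdot x$, so $\pre(\mathcal Z_i)=h_i$. For $a\in A$ we have
\[h_i\cdot a\cdot g_b^{-1}h_i^{-1}=h_ig_ag_b^{-1}h_i^{-1}=\varphi(b,\dots,b,a,b,\dots,b),\]
with $a$ in the $i$-th place. Thus $\mathcal Z_i(a)$ is the value of $P$ at a point of the line, and it has the color of the line.
\end{proof}

\begin{lem}\label{opening}
Let $K\subseteq A$ be nonempty and let $p$ be a minimal idempotent of $\beta\W(K)$. Suppose that either
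\begin{enumerate}
\item[(i)] $p'=p$, or
\item[(ii)] $p'=\lim_{u\to p}u\cdot h_u$ for an arbitrary family $(h_u)_{u\in\W(K)}$ in $G(e)$.
\end{enumerate}
Then there is $\mathcal U\in\beta\V(A)$ such that $\pre(\mathcal U)=p'$ and $f(\mathcal U)=p$ for every retraction $f:A\cup\{x\}\to K$.
\end{lem}
\begin{proof}
We start with a general observation. Let $A'\supseteq K$ be finite and $\zeta\in\beta\W(A')$. By (S4) there is an idempotent of the form $p\zeta\mathcal T$ in $\beta\W(A')\cdot p$, where $\mathcal T\in\beta\W(A')$. Its image under a retraction $f:A'\to K$ is an idempotent below $p$. Hence
\begin{equation}\label{eq_restore}
p\cdot f(\zeta\mathcal T)=p\quad\text{for every retraction }f:A'\to K.
\end{equation}

In case (i), apply this with $A'=A\cup\{x\}$ and $\zeta=x$, and put $\mathcal U=p\cdot x\cdot\mathcal T$.

In case (ii), take $\xi$ and $(\mathcal Z_h)$ from Lemma \ref{common}, and apply the observation with $A'=A$ and $\zeta=\xi$. Put
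\[\mathcal U=\lim_{u\to p}u\cdot\mathcal Z_{h_u}\cdot\mathcal T.\]
Then $\pre(\mathcal U)=p'$. Let $f$ be a retraction and $a=f(x)$. We have $f(\mathcal Z_h)=f(\mathcal Z_h(a))=f(\xi)$ for every $h$. So the dependence on $u$ disappears, and by \eqref{eq_restore},
\[f(\mathcal U)=\lim_{u\to p}u\cdot f(\xi\mathcal T)=p.\qedhere\]
\end{proof}

\section{The pigeonhole principle}\label{sec_pigeonhole}

For $s=0$ the next theorem is the Carlson--Simpson lemma of \cite{CS}.

\begin{thm}\label{pigeonhole}
Let $s,N\in\omega$, let $f_0:N+1\to k$ be a surjection, and let $\chi$ be a finite coloring of $\W(k)$. Then there is $\rho\in\HH_s$ with $\rho(j)=j$ for all $j\le N$ such that $\chi$ is constant on the set of words $f\circ r_M(\rho)$, where $M>N$, the map $f:M\to k$ extends $f_0$, and
\begin{enumerate}
\item[(i)] $f$ is uniform, in case $s\mid k$;
\item[(ii)] $s\nmid M$, in case $s\nmid k$.
\end{enumerate}
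\end{thm}
\begin{proof}
Choose $K\subseteq N+1$ on which $f_0$ is a bijection, and use this bijection to identify $k$ with $K$. Every extension $f:M\to K$ of $f_0$ is then a retraction. Let $E_M$ denote the set of these extensions.

Let $e$ be given by Lemma \ref{synchronized} for $K$. For $M>N$ let $e_M$ be the minimal idempotent of $\beta\B(M)$ given by that lemma if $k\mid M$, and an arbitrary minimal idempotent of $\beta\B(M)$ otherwise. We define a coloring $\bar\chi$ of $\W(K)$ by
\[\bar\chi(v)=\lim_{y\to Q_e(v)}\chi(vy)\ \text{ if }s\mid k,\qquad\bar\chi(v)=\chi(v)\ \text{ if }s\nmid k.\]

Let $w_{N+1}$ be the word $(0,1,\dots,N)$, followed by one more letter $0$ if $s\ge2$ and $s\mid N+1$. Fix a minimal idempotent $p$ of $\beta\W(K)$. Let $c$ be the $\bar\chi$-color of $f_0(w_{N+1})u$ for $p$-almost every $u$, and put
\[C=\{v\in\W(K):\bar\chi(vu)=c\text{ for }p\text{-almost every }u\}.\]
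Then $f_0(w_{N+1})\in C$. Since $p$ is idempotent,
\begin{equation}\label{eq_star}
\text{if }v\in C,\text{ then }vu\in C\text{ for }p\text{-almost every }u.
\end{equation}

We construct words $w_M$, $M>N$, where $w_M$ is a rigid surjection onto $M$ and is a proper initial segment of $w_{M+1}$. Let $v_M$ be the part of $w_{M+1}$ before the first occurrence of the letter $M$. The following will hold for all $M>N$.
\begin{enumerate}
\item[(C1)] $f(w_M)\in C$ for all $f\in E_M$.
\item[(C2)] If $s\ge2$, then $s\nmid|w_M|$.
\item[(C3)] If $s\nmid M$, then $s\nmid|v_M|$ and $\bar\chi(f(v_M))=c$ for all $f\in E_M$.
\item[(C4)] If $s\mid M$, then $v_M\in\B(M)$. If in addition $s\mid k$, then $\chi(f(v_M))=c$ for all uniform $f\in E_M$.
\end{enumerate}
The word $w_{N+1}$ satisfies (C1) and (C2). Suppose that $w_M$ has been chosen and satisfies (C1) and (C2). As $E_M$ is finite, $p$-almost every $u$ satisfies
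\begin{equation}\label{eq_u}
\bar\chi\big(f(w_Mu)\big)=c\quad\text{for all }f\in E_M.
\end{equation}
We first find an ultrafilter $p'$, of one of the two kinds in Lemma \ref{opening} with $A=M$, such that for $p'$-almost every $y$ the word $w_My$ has the properties required of $v_M$.

Suppose that $s\nmid M$, so that $s\ne1$. We take $p'=p$. If $s\ge2$, then $s$ divides the length of $p$-almost every word, and (C3) follows from (C2) and \eqref{eq_u}. If $s=0$, the condition on the length is void.

Suppose that $s\mid M$. We take
\[p'=\lim_{u\to p}u\cdot Q_{e_M}(w_Mu).\]
Fix $u$ satisfying \eqref{eq_u}. For $Q_{e_M}(w_Mu)$-almost every $y$ the word $w_Muy$ is balanced. Assume that $s\mid k$ and that $f\in E_M$ is uniform. Then $k\mid M$, and \eqref{eq_equivariant} gives
\[\lim_{y\to Q_{e_M}(w_Mu)}\chi\big(f(w_Muy)\big)=\lim_{y'\to Q_e(f(w_Mu))}\chi\big(f(w_Mu)\,y'\big)=\bar\chi\big(f(w_Mu)\big)=c.\]
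Hence $p'$ is as required for (C4).

Now apply Lemma \ref{opening}, with the letter $M$ in the role of $x$, to obtain $\mathcal U$. Then $\mathcal U$-almost every word $z$ has the following three properties.
\begin{enumerate}
\item[(a)] The word $w_M\,\pre(z)$ is as required of $v_M$. This holds since $\pre(\mathcal U)=p'$.
\item[(b)] $f(w_Mz)\in C$ for all $f\in E_{M+1}$. This follows from (C1) and \eqref{eq_star}, since $f(\mathcal U)=p$.
\item[(c)] If $s\ge2$, then $s$ divides $|z|$. This holds since $|z|=|f(z)|$ and $f(\mathcal U)$ is idempotent.
\end{enumerate}
Pick such a word and put $w_{M+1}=w_Mz$. This completes the inductive step.

Let $\rho=\bigcup_Mw_M$. Then $\rho\in\EE$, $\rho(j)=j$ for $j\le N$, and $r_M(\rho)=v_M$ for $M>N$. By (C3) and (C4), $\rho\in\HH_s$. If $s\mid k$ and $f\in E_M$ is uniform, then $s\mid M$, and $f\circ r_M(\rho)$ has color $c$ by (C4). If $s\nmid k$ and $s\nmid M$, then $\bar\chi=\chi$, and the same conclusion holds for every $f\in E_M$ by (C3).
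\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec_main}

We check the hypotheses of Theorem \ref{abstract}. The set $\HH_s$ is closed in $\AR^\omega$, and \textbf{A.1} is immediate. For $a,b\in\AR$ let $a\le_{\rm fin}b$ mean that $a$ and $b$ have the same domain and $a$ is coarser than $b$. If $Y\le X$, then every $\mu_n(Y)$ is of the form $\mu_m(X)$, and \textbf{A.2} follows.

Let $X\in\HH_s$. By Fact \ref{composition} and \eqref{eq_comp}, the map $\theta\mapsto\theta\circ X$ is an order isomorphism of $\HH_s$ onto $\{Y\in\HH_s:Y\le X\}$. It carries an approximation $a$ with domain $N$ to the approximation $a\circ r_N(X)$, which has depth $N$ in $X$. It is therefore enough to verify \textbf{A.3} and \textbf{A.4} for $X=\iota$. We fix $a\in\AR_n$ with domain $N$. Its depth in $\iota$ is $N$, and
\[[N,\iota]=\{\rho\in\HH_s:\rho(j)=j\text{ for all }j\le N\}.\]

\medskip
\noindent\textbf{Axiom A.3(1).} Choose $\theta\in\HH_s$ with $r_n(\theta)=a$. For $\rho\in[N,\iota]$ we have $\theta\circ\rho\in[a,\rho]$.

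\medskip
\noindent\textbf{Axiom A.3(2).} Let $\pi\in\HH_s$ with $[a,\pi]\neq\emptyset$. Replacing $\pi$ by a member of $[a,\pi]$, we may assume that $r_n(\pi)=a$. If $n=0$, then $\pi\in[0,\iota]$ and there is nothing to prove, so let $n\ge1$. Write $\nu_m=\mu_m(\pi)$. Extend $a$ to $\bar a:\omega\to\omega$ by setting $\bar a(N+j)=n+j$.

We shall construct $\rho\in[N,\iota]$ and $\tau:\omega\to\omega$ such that
\begin{equation}\label{eq_amalgam}
\bar a\circ\rho=\tau\circ\pi.
\end{equation}
This suffices. Indeed, each $Y\in[a,\rho]$ is of the form $\theta\circ\rho$ with $\theta\rest N=a$. So $Y$ is coarser than $\bar a\circ\rho$, and hence coarser than $\pi$.

At stage $M\ge N$ we have an integer $m$, the values of $\tau$ up to $m$, and the values of $\rho$ up to $\nu_m$. They satisfy \eqref{eq_amalgam} up to $\nu_m$, the first occurrence of $M$ in $\rho$ is at $\nu_m$, and $\rho$ satisfies (H1) and (H2) for the indices up to $M$. We start at $M=N$ with $m=n$, taking both maps to be the identity.

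Suppose that $s\nmid M+1$. Choose $m'>m$ with $s\nmid m'$, so that $s\nmid\nu_{m'}$. Let $\tau$ be $0$ strictly between $m$ and $m'$. For $\nu_m<j<\nu_{m'}$ choose any $\rho(j)\le M$ with $\bar a(\rho(j))=\tau(\pi(j))$.

Suppose that $s\mid M+1$. Put $J=\nu_m+1$ and $m'=J(M+1)$. As $s\mid m'$, all classes of $r_{m'}(\pi)$ have the same size $L$. For each $i$ let $b_i$ be the number of $j\le M$ with $\bar a(j)=i$. So far $\tau$ has taken only values $i$ with $b_i\ge1$, each at most $m+1\le J$ times. We can therefore extend $\tau$ to $m'$ so that it takes each value $i$ exactly $Jb_i$ times. Then $\tau\circ\pi$ takes the value $i$ exactly $JLb_i$ times below $\nu_{m'}$. So far $\rho$ has taken each value at most $J$ times. Hence we can extend $\rho$ to $\nu_{m'}$, respecting \eqref{eq_amalgam}, so that each $j\le M$ is taken exactly $JL$ times.

In both cases we finish the stage by setting $\rho(\nu_{m'})=M+1$ and $\tau(m')=\bar a(M+1)$.

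\medskip
\noindent\textbf{Axiom A.4.} Let $\mathcal O\subseteq\AR_{n+1}$. Put $k=n+1$ and let $f_0:N+1\to k$ extend $a$ by $f_0(N)=n$. Color the words over $k$ according to membership in $\mathcal O$, and let $\rho\in[N,\iota]$ be given by Theorem \ref{pigeonhole}.

Let $Y\in[a,\rho]$. By Fact \ref{composition}, $Y=\theta\circ\rho$ with $\theta\in\HH_s$, and $\theta$ extends $f_0$. With $M=\mu_k(\theta)$ and $f=r_k(\theta)$ we have $r_{n+1}(Y)=f\circ r_M(\rho)$. If $s\mid k$, then $f$ is uniform by (H1). If $s\nmid k$, then $s\nmid M$ by (H2). Hence all the words $r_{n+1}(Y)$, $Y\in[a,\rho]$, have the same color.

\medskip
By Theorem \ref{abstract}, $(\HH_s,\le,r)$ is a topological Ramsey space. The statement about colorings follows by applying this to the color classes in turn, with $a=\emptyset$.\qed

\section{Consequences}\label{sec_consequences}

Our first consequence is a direct infinite form of Theorem \ref{finite}. Its statement does not involve the spaces $\HH_s$.

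\begin{cor}\label{cor_infinite}
Let $k\ge2$, and color with finitely many colors the equipartitions into $k$ classes of all finite initial segments of $\omega$. Then there are $Z\in\EE$ and integers $c_k<c_{2k}<c_{3k}<\cdots$ with the following properties.
\begin{enumerate}
\item[(i)] For every positive multiple $m$ of $k$, the restriction $Z\rest c_m$ is an equipartition into $m$ classes.
\item[(ii)] All coarsenings to $k$ equal classes of all the partitions $Z\rest c_m$ have the same color.
\end{enumerate}
\end{cor}
\begin{proof}
Give $Y\in\HH_k$ the color of $r_k(Y)$. This coloring is continuous, so Theorem \ref{main} provides $X\in\HH_k$ below which it is constant.

Choose $\sigma\in\EE$ such that $k\nmid\mu_j(\sigma)$ for all $j\ge1$ and such that, for every positive multiple $m$ of $k$, some restriction $\sigma\rest N_m$ is uniform onto $m$. To do so, equalize the classes once $m$ of them are open, and insert a $0$ whenever a class is about to be opened at a multiple of $k$. Put $Z=\sigma\circ X$ and $c_m=\mu_{N_m}(X)$. Since $k\mid N_m$, the map $r_{N_m}(X)$ is uniform, and (i) follows.

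A coarsening as in (ii) has the form $f\circ(\sigma\rest N_m)\circ r_{N_m}(X)$ with $f:m\to k$ rigid and uniform. The map $f\circ(\sigma\rest N_m)$ is uniform, and its classes $1,\dots,k-1$ are opened at positions not divisible by $k$. By Fact \ref{extension} it equals $r_k(\theta)$ for some $\theta\in\HH_k$. The coarsening is then $r_k(\theta\circ X)$, and $\theta\circ X\le X$.
\end{proof}

Theorem \ref{finite} follows. If it failed for some $k,m,r$, we could use a bad coloring for each $N$, and $Z\rest c_m$ would give a contradiction.

The same conclusion holds for any prescribed rational proportions, that is, for finite measure algebras with rational atom measures. Let $\mathbf n=(n_0,\dots,n_{k-1})$ be positive integers with sum $\kappa\ge2$. A finite partition into $k$ classes, listed by their minima, has \emph{profile $\mathbf n$} if the sizes of its classes are proportional to $\mathbf n$.

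\begin{cor}
For every finite coloring of the partitions of profile $\mathbf n$ of finite initial segments of $\omega$, there is $Z'\in\EE$ with the following property. For every positive multiple $m$ of $\kappa$ some initial segment of $Z'$ is an equipartition into $m$ classes, and all coarsenings of profile $\mathbf n$ of all these initial segments have the same color.
\end{cor}
\begin{proof}
Let $g:\kappa\to k$ be the non-decreasing map with $|g^{-1}(i)|=n_i$. Give an equipartition $b$ into $\kappa$ classes the color of $g\circ b$, and apply Corollary \ref{cor_infinite} to get $Z$. Let $Z'(j)=\lfloor Z(j)/\kappa\rfloor$. Then $Z'\rest c_{m\kappa}$ is an equipartition into $m$ classes.

Let $f:m\to k$ be rigid of profile $\mathbf n$. Divide $m\kappa$ into $m$ consecutive blocks of length $\kappa$, and define $f':m\kappa\to\kappa$ as follows. The blocks indexed by $f^{-1}(i)$ have $n_im$ places in total. Fill them with the elements of $g^{-1}(i)$, using each $m$ times and beginning with all of them in increasing order. Then $f'$ is rigid and uniform, and $f\circ(Z'\rest c_{m\kappa})=g\circ f'\circ(Z\rest c_{m\kappa})$.
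\end{proof}

\section{Concluding Remarks}\label{sec_remarks}

Condition (H2) is needed. Consider the partitions that satisfy only (H1), for $s=3$, and color $Y$ according to whether the first class of $r_2(Y)$ is larger than the second. For any $X$ in this space the three classes of $r_3(X)$ are equal. Merging them by the patterns $(0,0,1)$ and $(0,1,1)$, and continuing so as to satisfy (H1), we obtain coarsenings of $X$ of both colors.

The sizes of the classes in Corollary \ref{cor_infinite} cannot be prescribed freely. By \cite[Observation 13]{HKST}, for $k=4$ there is a $3$-coloring that forces $c_8$ to be divisible by $3$. It would be interesting to know exactly which arithmetic restrictions on the numbers $\mu_n(X)$ are compatible with Theorem \ref{main}. It is also natural to ask for a version in which $\omega$ is replaced by the level product of a vector tree, as in \cite{TT}. We leave both questions open.

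\end{document}
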